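# A short proof of large-data global regularity for the Navier–Stokes–Korteweg system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gu, Huang, Meng and Zhou proved that the Navier–Stokes–Korteweg system with viscosity $\nu\rho^\alpha$ and capillarity $\varepsilon^2\alpha^2\rho^{2\alpha-3}$ has global strong solutions on $\mathbb T^2$ and $\mathbb T^3$ for arbitrarily large data, in a certain range of parameters. We give a short, self-contained proof, valid in a larger range. We estimate the velocity and the density gradient together, in $L^p(\rho\,dx)$ with $p=1/(1-\alpha)$. This bounds $\nabla\log\rho$ in $L^p$, and Morrey's inequality then gives the upper and lower bounds for the density at once. No Moser or De Giorgi iteration is needed, and a single $H^2$ estimate completes the a priori bounds.

## 1. Introduction

Let $N\in\{2,3\}$ and $\nu,\varepsilon>0$. On $\mathbb T^N=\mathbb R^N/\mathbb Z^N$ we consider

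$$
\begin{aligned}
&\rho_t+\operatorname{div}(\rho u)=0,\\
&(\rho u)_t+\operatorname{div}(\rho u\otimes u)+\nabla\rho^\gamma
=\operatorname{div}\big(\mu(\nabla u+\nabla u^{\mathsf T})\big)+\nabla(\lambda\operatorname{div}u)+\operatorname{div}\mathbb K,
\end{aligned}\tag{1}
$$

where $\mu=\nu\rho^\alpha$, $\lambda=2\nu(\alpha-1)\rho^\alpha$, $\kappa=\varepsilon^2\alpha^2\rho^{2\alpha-3}$, and

$$
\mathbb K=\Big(\rho\operatorname{div}(\kappa\nabla\rho)-\tfrac12(\rho\kappa'-\kappa)|\nabla\rho|^2\Big)I-\kappa\nabla\rho\otimes\nabla\rho .
$$

A *strong solution* on $[0,T]$ is a solution with $\rho>0$ on $\mathbb T^N\times[0,T]$ and

$$
\begin{aligned}
&\rho\in C([0,T];H^3)\cap L^2(0,T;H^4),&&\rho_t\in C([0,T];H^1)\cap L^2(0,T;H^2),\\
&u\in C([0,T];H^2)\cap L^2(0,T;H^3),&&u_t\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1).
\end{aligned}\tag{2}
$$

It is *global* if this holds for every $T<\infty$. Throughout, we write

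$$
\sigma=1-\alpha,\qquad \beta=\big|1-\varepsilon^2/\nu^2\big|^{1/2}.
$$

### Previous results

Gu, Huang, Meng and Zhou [8, Theorem 1.1] proved that all data $0<\rho_0\in H^3$, $u_0\in H^2$ generate a unique global strong solution, provided that $\varepsilon\le\nu$,

$$
\begin{aligned}
&N=2:\quad \tfrac{\sqrt5-1}{2}<\alpha<1,\quad \gamma\ge1,\\
&N=3:\quad 0.778\approx\tfrac{9\sqrt3-4\sqrt2}{9\sqrt3-2\sqrt2}<\alpha<1,\quad 1\le\gamma<\tfrac{15\alpha-7}{3},
\end{aligned}
$$

and

$$
\big(\beta+\sqrt N\sigma(1-\beta)\big)^2<\frac{2\sigma}{\alpha}(1-N\sigma)(1-\beta).\tag{3}
$$

They write (3) as $\beta<\beta_N^+(\alpha)$, where $\beta_N^+(\alpha)$ is the value giving equality. The two forms are equivalent because the left side increases with $\beta$ and the right side decreases.

Their proof uses three energy estimates and two weighted moment estimates for an effective velocity. It then runs one Moser iteration for $\rho$ and another for $1/\rho$. Three higher-order estimates follow, the first of which needs different arguments in two and three dimensions.

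Huang, Lei and Zhou [10] extended the theorem to $\mathbb R^N$. Huang and Meng [11] enlarged the three-dimensional range on the torus to $\gamma<(111\alpha^2-122\alpha+33)/(21\alpha-13)$, and proved time-uniform bounds and convergence to equilibrium. Both papers build on the iteration scheme of [8]. The case $\alpha=1$, $\varepsilon=\nu$ is treated in [12, 9, 7], also using De Giorgi or Moser iterations.

### The result

For $0\le b<1$ put

$$
\Lambda_+(b)=1+b,\qquad \Lambda_-(b)=(1-N\sigma)(1-b),\qquad k(b)=\frac{\Lambda_+(b)-\Lambda_-(b)}{\Lambda_+(b)+\Lambda_-(b)}.
$$

**Theorem.** *Let $N\in\{2,3\}$, $1-\frac1N<\alpha<1$ and $\gamma\ge1$. If $N=3$, assume also that $\gamma\le6\alpha-3$. Suppose that*

$$
\beta<1\qquad\text{and}\qquad k(\beta)^2<4\alpha(1-\alpha).\tag{H}
$$

*Then, for every $\rho_0\in H^3$ with $\min\rho_0>0$ and every $u_0\in H^2$, system (1) has a unique global strong solution with data $(\rho_0,u_0)$. For each $T<\infty$,*

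$$
C(T)^{-1}\le\rho\le C(T)\quad\text{on }\mathbb T^N\times[0,T],
$$

*where $C(T)$ depends only on $T$, the data and the parameters.*

**The theorem contains [8, Theorem 1.1].** The values of $\alpha$ in [8] satisfy $\alpha>1-\frac1N$, and $\frac{15\alpha-7}{3}<6\alpha-3$ for $\alpha>\frac23$. Also $0<\varepsilon\le\nu$ gives $\beta<1$. Since $N\le2\sqrt N$, at $b=\beta$ we have

$$
\Lambda_+-\Lambda_-=2\beta+N\sigma(1-\beta)\le2\big(\beta+\sqrt N\sigma(1-\beta)\big).
$$

Hence (3) and $\Lambda_+\ge1$ give

$$
\frac{k^2}{1-k^2}=\frac{(\Lambda_+-\Lambda_-)^2}{4\Lambda_+\Lambda_-}<\frac{2\sigma}{\alpha},
\qquad\text{so}\qquad
k^2<\frac{2\sigma}{1+\sigma}<2\sigma<4\alpha\sigma .
$$

This is (H).

### What is new

The main contribution is the proof. Let $w=\rho^{-1}\nabla\rho^\alpha$. The proof in [8] estimates high moments of a single combination $u+cw$, and then recovers the density from a fast diffusion equation with drift. We estimate the pair $(u,w)$ instead, and use the identity

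$$
\rho|w|^p=\alpha^p|\nabla\log\rho|^p\qquad\text{for}\quad p:=\frac1{1-\alpha}.\tag{4}
$$

The condition $\alpha>1-\frac1N$ says exactly that $p>N$. So Morrey's inequality replaces both Moser iterations. The same bound makes every nonlinear term subcritical, so one higher-order estimate suffices, and it is the same in both dimensions.

The argument also gives the following cases, which to our knowledge are new.

* For $\varepsilon=\nu$, condition (H) reads $1-\alpha<4\alpha^3$ if $N=2$, and $9(1-\alpha)<4\alpha(3\alpha-1)^2$ if $N=3$. It therefore holds for all $\alpha\in(\frac12,1)$ when $N=2$, and for all $\alpha\in[0.68,1)$ when $N=3$.
* For $N=3$, the bound $6\alpha-3$ on $\gamma$ exceeds that of [11] by $(3\alpha-2)(5\alpha-3)/(21\alpha-13)>0$.
* Part of the dispersive regime $\varepsilon>\nu$, left open in [8], is covered. For example, $N=2$ and $\alpha=\frac34$ allow $\frac12\le\varepsilon^2/\nu^2\le\frac32$.

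We do not treat $\alpha=1$, the whole space, or large-time behaviour.

### Credits and tools

The equation for $w$ and the effective velocity go back to Bresch and Desjardins [2] and Jüngel [13]. The divergence form of the capillary force is the generalized Bohm identity of [1]. Two-velocity formulations and their $L^2$ entropy appear in [3, 4]. Lemma 1 is a $p$-ellipticity estimate of the kind studied in [5, 6]. Weighted velocity moments are used in [14, 12, 8], and inequalities like (13) in [13, 8]. We prove all of these facts in the form needed.

We write $\|\cdot\|_q$ for the $L^q(\mathbb T^N)$ norm. Only textbook results are used without proof:

* The Sobolev embeddings, and Morrey's inequality $\max f-\min f\le C\|\nabla f\|_p$ for $p>N$.
* Two Gagliardo–Nirenberg inequalities [15]:
$$
\|f\|_\infty^{4+s}\le C\|f\|_r^{s}\big(\|\nabla f\|_4^4+\|f\|_r^4\big),\qquad 1\le r<\infty,\quad s=\tfrac{4-N}{N}\,r,\tag{GN1}
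$$
$$
\|f\|_{2p/(p-2)}\le C\|f\|_2^{1-N/p}\|\nabla f\|_2^{N/p},\qquad p>N,\quad \textstyle\int f=0.\tag{GN2}
$$
* Multiplication by an $H^2$ function is bounded on $L^2$, $H^1$ and $H^2$. We also use the usual estimates for composition with a smooth function in $H^j$, $j\ge2$.
* The space $L^2(0,T;H^{j+1})\cap H^1(0,T;H^{j-1})$ embeds in $C([0,T];H^j)$, and the chain rule for $\|\nabla^jf\|_2^2$ holds in it.

## 2. One parabolic system for the velocity and the density gradient

We use the conventions $(\nabla f)_{ij}=\partial_jf_i$, $(\operatorname{div}X)_i=\sum_j\partial_jX_{ij}$ and $D_t=\partial_t+u\cdot\nabla$. Matrices and tensors carry the Euclidean norm. Set

$$
a=\rho^{-\sigma},\qquad
w=\rho^{-1}\nabla\rho^\alpha=\alpha\rho^{-\sigma}\nabla\log\rho=-\frac\alpha\sigma\nabla a,\qquad
BX=X-\sigma(\operatorname{tr}X)I .
$$

The second expression for $w$ gives (4). The continuity equation is equivalent to

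$$
a_t+u\cdot\nabla a=\sigma a\operatorname{div}u.\tag{5}
$$

For any vector field $f$ we have $\operatorname{div}(B\nabla f^{\mathsf T})=\alpha\nabla\operatorname{div}f$. Since $\nabla w$ is symmetric, it follows that

$$
\begin{aligned}
\rho^{-1}\operatorname{div}(\rho^\alpha B\nabla f^{\mathsf T})
&=\alpha a\nabla\operatorname{div}f+(\nabla f)^{\mathsf T}w-\sigma w\operatorname{div}f\\
&=\nabla(\alpha a\operatorname{div}f+f\cdot w)-f\cdot\nabla w .
\end{aligned}\tag{6}
$$

We use (6) twice. First, (5) gives $w_t=-\nabla(\alpha a\operatorname{div}u+u\cdot w)$. So (6) with $f=u$ says that

$$
\rho D_tw=-\operatorname{div}(\rho^\alpha B\nabla u^{\mathsf T}).\tag{7}
$$

Second, let $g=\kappa\Delta\rho+\frac12\kappa'|\nabla\rho|^2$. Then $\mathbb K=(\rho g+\frac12\kappa|\nabla\rho|^2)I-\kappa\nabla\rho\otimes\nabla\rho$, so $\operatorname{div}\mathbb K=\nabla(\rho g)-g\nabla\rho=\rho\nabla g$. Moreover,

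$$
g=\varepsilon^2\alpha^2\Big(\rho^{2\alpha-3}\Delta\rho+(\alpha-\tfrac32)\rho^{2\alpha-4}|\nabla\rho|^2\Big)
=\varepsilon^2\Big(\alpha a\operatorname{div}w+\tfrac12|w|^2\Big).
$$

So (6) with $f=w$ gives $\operatorname{div}\mathbb K=\varepsilon^2\operatorname{div}(\rho^\alpha B\nabla w)$. The momentum equation becomes

$$
\rho D_tu+\nabla\rho^\gamma=\operatorname{div}(\rho^\alpha S),\qquad
S:=B\big(\nu\nabla u+\nu\nabla u^{\mathsf T}+\varepsilon^2\nabla w\big).\tag{8}
$$

By (H) and continuity, we can fix $b\in(\beta,1)$ such that $k:=k(b)$ satisfies $k^2<4\alpha\sigma$. Our unknown is

$$
Z=(v,z):=(u+\nu w,\ \nu b\,w)\in\mathbb R^{2N}.
$$

Since $b>0$, both $u$ and $w$ are constant linear functions of $Z$.

Put $\theta=(\varepsilon^2-\nu^2)/(\nu^2b)$, so that $|\theta|=\beta^2/b\le b$. We identify $2N\times N$ matrices with pairs of $N\times N$ matrices, and define the constant linear map

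$$
\mathbb A(X_1,X_2)=\nu\big(B(X_1+\theta X_2),\ B(X_2-bX_1^{\mathsf T})\big).
$$

Substituting the definitions of $v$ and $z$ gives

$$
\mathbb A\nabla Z=\big(S-\nu B\nabla u^{\mathsf T},\ -\nu b\,B\nabla u^{\mathsf T}\big).\tag{9}
$$

Therefore (7) and (8) combine into

$$
\rho D_tZ=\operatorname{div}(\rho^\alpha\mathbb A\nabla Z)-(\nabla\rho^\gamma,0).\tag{10}
$$

Hypothesis (H) enters the proof only through the next lemma. From now on, $p=1/\sigma>N$.

**Lemma 1.** *There is $c_0>0$ such that, for $2\le q\le p$ and every $C^1$ field $Y$ with values in $\mathbb R^{2N}$,*

$$
\mathbb A\nabla Y:\nabla\big(|Y|^{q-2}Y\big)\ge c_0|Y|^{q-2}|\nabla Y|^2 .
$$

*In particular, $\mathbb A\xi:\xi\ge c_0|\xi|^2$ for every $2N\times N$ matrix $\xi$.*

*Proof.* The map $E(X_1,X_2)=(\theta X_2,-bX_1^{\mathsf T})$ has operator norm at most $b$. It preserves the space $V_1$ of pairs of trace-free matrices. It also preserves the orthogonal complement $V_2$, which consists of pairs of multiples of $I$. With $m=1-N\sigma\in(0,1)$, we have

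$$
\mathbb A=\nu(\mathrm{Id}+E)\ \text{ on }V_1,\qquad \mathbb A=\nu m(\mathrm{Id}+E)\ \text{ on }V_2 .
$$

Let $\tau=\frac12(\Lambda_+(b)+\Lambda_-(b))=\frac{1+b}{2}+\frac{1-b}{2}m$, which lies in $[m,1]$. The norm of $\nu^{-1}\mathbb A-\tau\,\mathrm{Id}$ is at most $1-\tau+b=\Lambda_+-\tau$ on $V_1$, and at most $\tau-m+mb=\tau-\Lambda_-$ on $V_2$. Both numbers equal $k\tau$. Hence, for every $\xi$,

$$
\mathbb A\xi=\nu\tau(\xi+e)\qquad\text{with }|e|\le k|\xi| .
$$

Now let $\xi=\nabla Y$. Where $Y\ne0$, the matrix $O=2|Y|^{-2}\,Y\otimes Y-I$ is orthogonal, and

$$
\nabla\big(|Y|^{q-2}Y\big)=\tfrac q2|Y|^{q-2}(\xi+e'),\qquad e'=\big(1-\tfrac2q\big)O\xi .
$$

Where $Y=0$, the same formula holds with $e'=0$. In both cases $|e'|\le(1-2\sigma)|\xi|$. Finally,

$$
2(\xi+e):(\xi+e')=|\xi+e+e'|^2+|\xi|^2-|e|^2-|e'|^2\ge(4\alpha\sigma-k^2)|\xi|^2,
$$

because $1-(1-2\sigma)^2=4\alpha\sigma$. Take $c_0=\frac12\nu\tau(4\alpha\sigma-k^2)$. ∎

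## 3. Upper and lower bounds for the density

In Propositions 2 and 4, $(\rho,u)$ is a strong solution on $[0,T]$. The constants depend only on the parameters, the data and an upper bound for $T$. By (2),

$$
Z\in C([0,T];H^2)\cap L^2(0,T;H^3)\cap H^1(0,T;H^1).
$$

In particular $Z$ is bounded, and $Z(t)\in C^1$ for almost every $t$. This justifies the computations below.

**Proposition 2.** *On $[0,T]$ we have $C^{-1}\le\rho\le C$ and $\|Z\|_p\le C$.*

*Proof.* Multiply (10) by $|Z|^{q-2}Z$, where $2\le q\le p$, and integrate. The continuity equation and Lemma 1 give

$$
\frac1q\frac{d}{dt}\int\rho|Z|^q+c_0\int\rho^\alpha|Z|^{q-2}|\nabla Z|^2\le-\int|Z|^{q-2}\,v\cdot\nabla\rho^\gamma .\tag{11}
$$

We use this with $q=2$ and with $q=p$.

*Step 1: the case $q=2$.* Define $\Pi\ge0$ by $\Pi''(y)=\gamma y^{\gamma-2}$ and $\Pi(1)=\Pi'(1)=0$. The continuity equation gives $\frac d{dt}\int\Pi(\rho)=\int u\cdot\nabla\rho^\gamma$. Also $v=u+\nu w$ and $w\cdot\nabla\rho^\gamma\ge0$. Thus

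$$
\frac d{dt}\int\Big(\tfrac12\rho|Z|^2+\Pi(\rho)\Big)+c_0\int\rho^\alpha|\nabla Z|^2\le0 .
$$

Writing $\mathcal D(t)=\int\rho^\alpha|\nabla w|^2$, we obtain

$$
\sup_{[0,T]}\int\rho|w|^2+\int_0^T\mathcal D\,dt\le C.\tag{12}
$$

Now $\rho|w|^2$ is a constant multiple of $|\nabla\rho^{\alpha-1/2}|^2$. Since mass is conserved and $0<2\alpha-1<1$, the function $\rho^{\alpha-1/2}$ is bounded in $H^1$. By Sobolev embedding, $\|\rho\|_r\le C$, where we choose

$$
r=\gamma\quad\text{if }N=2,\qquad r=6\alpha-3\quad\text{if }N=3 .
$$

*Step 2: time integrability of $M(t):=\|\rho(t)\|_\infty$.* Since $\rho^{2-\alpha}w=\alpha\nabla\rho$, integration by parts and the Cauchy–Schwarz inequality give

$$
J:=\int\rho^{2-\alpha}|w|^4=-\alpha\int\rho\operatorname{div}(|w|^2w)\le C\int\rho|w|^2|\nabla w|\le CJ^{1/2}\mathcal D^{1/2}.\tag{13}
$$

So $J\le C\mathcal D$, and

$$
\|\nabla\rho\|_4^4\le\alpha^{-4}M^{6-3\alpha}J\le CM^{6-3\alpha}\mathcal D .
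$$

By (GN1) and Step 1, $M^{4+s}\le C(M^{6-3\alpha}\mathcal D+1)$. Since $M\ge\int\rho_0>0$, this gives

$$
M^{3\alpha-2+s}\le C(1+\mathcal D).
$$

If $N=2$, then $s=\gamma$, and the exponent $3\alpha-2+\gamma$ exceeds $\gamma-\alpha$ because $\alpha>\frac12$. If $N=3$, then $s=2\alpha-1$, and the exponent $5\alpha-3$ is at least $\gamma-\alpha$ because $\gamma\le6\alpha-3$. In both cases (12) yields

$$
\int_0^TM^{\gamma-\alpha}\,dt\le C.\tag{14}
$$

*Step 3: the case $q=p$.* We have $\nabla\rho^\gamma=\frac\gamma\alpha\rho^{\gamma-\alpha}\rho w$ and $\gamma>\alpha$. Hence $|v\cdot\nabla\rho^\gamma|\le CM^{\gamma-\alpha}\rho|Z|^2$, and (11) gives

$$
\frac d{dt}\int\rho|Z|^p\le CM^{\gamma-\alpha}\int\rho|Z|^p .
$$

The initial value is finite because $Z(0)\in H^2\subset L^\infty$. By (14) and Grönwall's inequality, $\int\rho|Z|^p\le C$ on $[0,T]$.

By (4), it follows that $\|\nabla\log\rho\|_p\le C$. Since $p>N$, Morrey's inequality gives

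$$
\max\rho(t)\le C\min\rho(t).
$$

But $\min\rho(t)\le\int\rho_0\le\max\rho(t)$. Therefore $C^{-1}\le\rho\le C$, and then $\|Z\|_p\le C$. ∎

## 4. The $H^2$ estimate

Write $\mathcal LY=\operatorname{div}(\mathbb A\nabla Y)$. The next linear estimate serves both for the a priori bound and for local existence.

**Lemma 3.** *Let $Y\in L^2(0,T;H^3)\cap H^1(0,T;H^1)$ solve $Y_t=\eta\,\mathcal LY+F$, where $F\in L^2(0,T;H^1)$, $\eta\in L^\infty(0,T;W^{1,\infty})$ and $\eta\ge\eta_*>0$. Then*

$$
\frac d{dt}\|\nabla^2Y\|_2^2+c_0\eta_*\|\nabla^3Y\|_2^2\le C\int\Big(|\nabla F|^2+|\nabla\eta|^2|\nabla^2Y|^2\Big),
$$

*where $C$ depends only on $\mathbb A$, $c_0$ and $\eta_*$.*

*Proof.* Let $\mathcal R=\int(|\nabla F|+|\nabla\eta||\nabla^2Y|)\,|\nabla^3Y|$. Then

$$
\frac12\frac d{dt}\|\nabla^2Y\|_2^2=-\int\nabla Y_t:\nabla\Delta Y\le-\int\eta\,\nabla\mathcal LY:\nabla\Delta Y+C\mathcal R.\tag{15}
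$$

For smooth $f,g$, and by density for $f,g\in H^1$, integration by parts gives

$$
\int\eta\,\partial_jf\,\partial_lg=\int\eta\,\partial_lf\,\partial_jg+\int f\,(\partial_l\eta\,\partial_jg-\partial_j\eta\,\partial_lg).
$$

Take $f=\partial_n(\mathbb A\nabla Y)_{ij}$ and $g=\partial_n\partial_lY_i$, and sum over $i,j,l,n$. By Lemma 1,

$$
\int\eta\,\nabla\mathcal LY:\nabla\Delta Y
\ge\sum_{l,n}\int\eta\,\mathbb A\nabla\partial_n\partial_lY:\nabla\partial_n\partial_lY-C\mathcal R
\ge c_0\eta_*\|\nabla^3Y\|_2^2-C\mathcal R .
$$

Insert this in (15) and apply Young's inequality to $\mathcal R$. ∎

The bound in $L^p$, $p>N$, now controls the solution as in Serrin's classical regularity argument.

**Proposition 4.** *On $[0,T]$ we have $\|Z\|_{H^2}\le C$.*

*Proof.* Dividing (10) by $\rho$ gives

$$
Z_t=a\,\mathcal LZ+F,\qquad F=(\mathbb A\nabla Z)w-u\cdot\nabla Z-\big(\tfrac\gamma\alpha\rho^{\gamma-\alpha}w,\,0\big).
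$$

By Proposition 2, $a\ge C^{-1}$ and $|\nabla a|+|\nabla\rho|\le C|Z|$. Since $u$ and $w$ are linear in $Z$,

$$
|\nabla F|\le C\big(|Z||\nabla^2Z|+|\nabla Z|^2+|Z|^2+|\nabla Z|\big).
$$

Put $Q=\int|Z|^2|\nabla^2Z|^2$. Lemma 3 gives, for some $c>0$,

$$
\frac d{dt}\|\nabla^2Z\|_2^2+c\|\nabla^3Z\|_2^2\le C\big(Q+\|\nabla Z\|_4^4+\|Z\|_4^4+\|\nabla Z\|_2^2\big).
$$

We bound the right side using $\|Z\|_2\le\|Z\|_p\le C$. First,

$$
\|Z\|_4^4+\|\nabla Z\|_2^2\le\|Z\|_2^2\|Z\|_\infty^2+\|\nabla Z\|_2^2\le C\|Z\|_{H^2}^2\le C\big(1+\|\nabla^2Z\|_2^2\big).
$$

Second,

$$
\|\nabla Z\|_4^4=-\int Z\cdot\operatorname{div}\big(|\nabla Z|^2\nabla Z\big)\le CQ^{1/2}\|\nabla Z\|_4^2,
\qquad\text{so}\qquad\|\nabla Z\|_4^4\le CQ .
$$

Third, by Hölder's inequality and (GN2),

$$
Q\le\|Z\|_p^2\|\nabla^2Z\|_{2p/(p-2)}^2\le C\|\nabla^2Z\|_2^{2-2N/p}\|\nabla^3Z\|_2^{2N/p}.
$$

Since $N/p<1$, Young's inequality lets us absorb the third derivatives. What remains is

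$$
\frac d{dt}\|\nabla^2Z\|_2^2\le C\big(1+\|\nabla^2Z\|_2^2\big),
$$

and Grönwall's inequality finishes the proof. ∎

## 5. Local existence and proof of the theorem

Local existence follows from Lemma 3 by the standard method of freezing the leading coefficient.

**Proposition 5.** *For $0<\rho_0\in H^3$ and $u_0\in H^2$, there is a strong solution on some interval $[0,T_0]$. The time $T_0>0$ depends only on the parameters and on upper bounds for $\|\rho_0^{-\sigma}\|_{H^3}$, $\|u_0\|_{H^2}$ and $\max\rho_0$. Strong solutions with the same data coincide on their common interval of existence.*

*Proof.* *Step 1: the setting.* Let $\mathcal X^j=H^{j+1}\times(H^j)^N$ and

$$
\mathcal E_T=L^2(0,T;\mathcal X^3)\cap H^1(0,T;\mathcal X^1)\cap C([0,T];\mathcal X^2),
$$

normed by the sum of the three norms. We use the unknown $U=(a,u)$, with datum $U_0=(a_0,u_0)$, where $a_0=\rho_0^{-\sigma}$. The quantities $w=-\frac\alpha\sigma\nabla a$, $S$ and $Z=:\mathcal ZU$ are linear differential expressions in $U$ with constant coefficients. Equations (5) and (8) read

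$$
U_t=a\,\mathcal MU+G(U),\tag{16}
$$

where

$$
\mathcal MU=(\sigma\operatorname{div}u,\ \operatorname{div}S),\qquad
G(U)=\Big(-u\cdot\nabla a,\ \ Sw-u\cdot\nabla u-\tfrac\gamma\alpha a^{(\alpha-\gamma)/\sigma}w\Big).
$$

The linear operator $\mathcal M$ is bounded from $\mathcal X^{j+2}$ to $\mathcal X^j$. By the product and composition rules, $G$ is bounded and Lipschitz from $\mathcal X^2$ to $\mathcal X^1$ on each set $\{\|U\|_{\mathcal X^2}\le R,\ a\ge a_*>0\}$.

If $U\in\mathcal E_T$ solves (16) with $a>0$, the equation gives $U_t\in C([0,T];\mathcal X^0)$. Hence such solutions correspond exactly to strong solutions of (1), through $\rho=a^{-1/\sigma}$.

*Step 2: the linear problem.* Let $T\le1$, $V\in\mathcal X^2$ and $f\in L^2(0,T;\mathcal X^1)$. We claim that

$$
U_t=a_0\mathcal MU+f,\qquad U(0)=V\tag{17}
$$

has a unique solution in $\mathcal E_T$, and that

$$
\|U\|_{\mathcal E_T}\le K\big(\|V\|_{\mathcal X^2}+\|f\|_{L^2(0,T;\mathcal X^1)}\big).\tag{18}
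$$

Here $K$ depends only on the parameters and on upper bounds for $\|a_0\|_{H^3}$ and $1/\min a_0$.

Identity (9) and $\operatorname{div}(B\nabla u^{\mathsf T})=\alpha\nabla\operatorname{div}u$ show that $\mathcal Z\mathcal M=\mathcal L\mathcal Z$. So if $U\in\mathcal E_T$ solves (17), then $Z=\mathcal ZU$ solves

$$
Z_t=a_0\mathcal LZ+F,\qquad F=\mathcal Zf-\alpha\nu(\operatorname{div}u)\,(\nabla a_0,\ b\nabla a_0).
$$

Since $\nabla a_0\in H^2$, we have $\|F\|_{H^1}\le C(\|f\|_{\mathcal X^1}+\|U\|_{\mathcal X^2})$. By (17), $\|U_t\|_2$ obeys the same bound. Lemma 3 therefore gives

$$
\frac d{dt}\big(\|U\|_2^2+\|\nabla^2Z\|_2^2\big)+c\|\nabla^3Z\|_2^2\le C\big(\|U\|_{\mathcal X^2}^2+\|f\|_{\mathcal X^1}^2\big).
$$

The norm $\|U\|_{\mathcal X^j}$ is equivalent to $\|U\|_2+\|\nabla^jZ\|_2$. So Grönwall's inequality bounds $U$ in $C([0,T];\mathcal X^2)\cap L^2(0,T;\mathcal X^3)$, and (17) then bounds $U_t$ in $L^2(0,T;\mathcal X^1)$. This proves (18), and hence uniqueness.

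For existence, let $P_n$ be the projection onto Fourier modes of size at most $n$. Solve the linear ordinary differential equation

$$
U^n_t=P_n(a_0\mathcal MU^n+f),\qquad U^n(0)=P_nV .
$$

The projection is self-adjoint, commutes with derivatives and fixes $U^n$, so it drops out of (15). Thus $U^n$ satisfies (18) uniformly in $n$. A weak limit in $L^2(0,T;\mathcal X^3)\cap H^1(0,T;\mathcal X^1)$ belongs to $\mathcal E_T$ and solves (17).

*Step 3: contraction.* Fix $R\ge K\|U_0\|_{\mathcal X^2}+1$, and let

$$
\mathcal B=\{U\in\mathcal E_T:\ U(0)=U_0,\ \|U\|_{\mathcal E_T}\le R\}.
$$

This set is closed. It is nonempty, since it contains the solution of (17) with $V=U_0$ and $f=0$. For $U,\tilde U\in\mathcal B$, integrating the time derivatives gives

$$
\sup_{[0,T]}\|a-a_0\|_{H^2}\le\sqrt T\,R,\qquad
\sup_{[0,T]}\|a-\tilde a\|_{H^2}\le\sqrt T\,\|U-\tilde U\|_{\mathcal E_T}.
$$

In particular, $a\ge\frac12\min a_0$ if $T$ is small. Put $\mathcal N(U)=(a-a_0)\mathcal MU+G(U)$, so that

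$$
\mathcal N(U)-\mathcal N(\tilde U)=(a-a_0)\mathcal M(U-\tilde U)+(a-\tilde a)\mathcal M\tilde U+G(U)-G(\tilde U).
$$

Multiplication by an $H^2$ function is bounded on $\mathcal X^1$. Together with Step 1, this gives

$$
\|\mathcal N(U)\|_{L^2(0,T;\mathcal X^1)}\le C\sqrt T,\qquad
\|\mathcal N(U)-\mathcal N(\tilde U)\|_{L^2(0,T;\mathcal X^1)}\le C\sqrt T\,\|U-\tilde U\|_{\mathcal E_T},
$$

where $C$ depends only on the parameters, $R$ and an upper bound for $1/\min a_0$.

Map $U$ to the solution of (17) with $V=U_0$ and $f=\mathcal N(U)$. By (18), this map is a contraction of $\mathcal B$ into itself once $KC\sqrt T\le\frac12$. Its fixed point solves (16), on a time interval with the stated dependence.

Finally, any two solutions with the same data lie in $\mathcal B$ if $R$ is large enough. They therefore agree for a short time. Restarting from the last time up to which they agree shows that they agree on their whole common interval. ∎

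**Proof of the Theorem.** By Proposition 5, there is a unique strong solution on a maximal interval $[0,T^*)$. Suppose that $T^*<\infty$. Propositions 2 and 4 bound $\rho$, $1/\rho$ and $\|Z\|_{H^2}$ uniformly on $[0,T^*)$. Since $u$ and $\nabla a$ are linear functions of $Z$, the quantities

$$
\|\rho^{-\sigma}(t)\|_{H^3},\qquad\|u(t)\|_{H^2},\qquad\max\rho(t)
$$

are bounded on $[0,T^*)$. Proposition 5 therefore continues the solution from any $t<T^*$ for a time $T_0$ independent of $t$. Taking $t>T^*-T_0$ contradicts maximality. Hence $T^*=\infty$, and the density bounds are those of Proposition 2. ∎

## References

1. D. Bresch, F. Couderc, P. Noble, J.-P. Vila, *A generalization of the quantum Bohm identity: hyperbolic CFL condition for Euler–Korteweg equations*, C. R. Math. Acad. Sci. Paris 354 (2016), 39–43.
2. D. Bresch, B. Desjardins, *Existence of global weak solutions for a 2D viscous shallow water equations and convergence to the quasi-geostrophic model*, Comm. Math. Phys. 238 (2003), 211–223.
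3. D. Bresch, B. Desjardins, E. Zatorska, *Two-velocity hydrodynamics in fluid mechanics: Part II*, J. Math. Pures Appl. 104 (2015), 801–836.
4. D. Bresch, M. Gisclon, I. Lacroix-Violet, *On Navier–Stokes–Korteweg and Euler–Korteweg systems: application to quantum fluids models*, Arch. Ration. Mech. Anal. 233 (2019), 975–1025.
5. A. Cialdea, V. Maz'ya, *Criteria for the $L^p$-dissipativity of systems of second order differential equations*, arXiv:math/0602382.
6. M. Dindoš, J. Li, J. Pipher, *The $p$-ellipticity condition for second order elliptic systems and applications to the Lamé and homogenisation problems*, arXiv:2007.13190.
7. Y. Gu, X. Huang, M. Lei, *Large data global strong solutions to the quantum Navier–Stokes equations with degenerate viscosity*, arXiv:2610.36480.
8. Y. Gu, X. Huang, W. Meng, H. Zhou, *Global-in-time strong solutions for the 2D and 3D generalized compressible Navier–Stokes–Korteweg system with arbitrarily large initial data*, arXiv:2603.11762.
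9. X. Huang, Y. Gu, M. Lei, *Global strong solutions with large initial data for the Cauchy problem of the multi-dimensional compressible Navier–Stokes–Korteweg system*, arXiv:2602.10700.
10. X. Huang, M. Lei, H. Zhou, *On the Cauchy problem for the multi-dimensional compressible Navier–Stokes–Korteweg system: global strong solutions with arbitrarily large initial data*, arXiv:2604.23652.
11. X. Huang, W. Meng, *On the large-time behavior of strong solutions to the generalized compressible Navier–Stokes–Korteweg system in 2D and 3D for arbitrarily large initial data*, arXiv:2608.10546.
12. X. Huang, W. Meng, X. Zhang, *Global regularity of the multi-dimensional compressible Navier–Stokes–Korteweg system with large initial data*, arXiv:2602.00455.
13. A. Jüngel, *Global weak solutions to compressible Navier–Stokes equations for quantum fluids*, SIAM J. Math. Anal. 42 (2010), 1025–1045.
14. A. Mellet, A. Vasseur, *On the barotropic compressible Navier–Stokes equations*, Comm. Partial Differential Equations 32 (2007), 431–452.
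15. L. Nirenberg, *On elliptic partial differential equations*, Ann. Scuola Norm. Sup. Pisa (3) 13 (1959), 115–162.
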